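\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Computable copies of subspaces of $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 1$ be computable and different from $2$. It is shown that the subspaces of $L^p$ are universal for computable structure theory: for every countable structure there is a subspace of $L^p$, as close as desired to Hilbert space, with the same degree spectrum, categoricity spectrum, and computable dimension. Hence there are Banach spaces of every finite computable dimension, and computable categoricity of Banach spaces is $\Pi^1_1$-complete. When $p>2$, the presence of $\ell^2$ is the only source of this behavior: $\emptyset''$ computes a linear isometry between any two computable copies of a subspace of $L^p$ that does not contain $\ell^2$. The same bound holds, and is optimal, for the subspaces of $\ell^p$ when $p>1$. For the subspaces of $\ell^1$ there is no hyperarithmetical bound. The scalars may be real or complex.
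\end{abstract}
\maketitle

\section{Introduction}

How much information is needed to carry one computable copy of a Banach space onto another by a linear isometry? McNicholl \cite{McN} posed this question for Banach spaces in general and answered it for $\ell^p$. When $p \neq 2$, the halting set is sufficient and sometimes necessary; when $p=2$, no oracle is needed \cite{PR}. Later work settled the remaining separable $L^p$ spaces, for which the answer is always $\emptyset$, $\emptyset'$, or $\emptyset''$ \cite{CMS,BM}. We answer the question for the closed subspaces of $L^p$ and $\ell^p$, and thereby for the class of all Banach spaces.

Our first result is that Banach spaces can be as complicated as arbitrary countable structures, and that this already happens next to Hilbert space. For computable $p\neq2$, we turn each graph $G$ into a subspace $B(G)$ of $L^p[0,1]$ that is almost isometric to $\ell^2$. The copies of $B(G)$ and the isometries between them correspond effectively to the copies of $G$ and the isomorphisms between them.

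Our second result is a structure theorem in the opposite direction. If $1<p<\infty$, then $\emptyset''$ computes an isometry between any two computable copies of \emph{any} subspace of $\ell^p$, and for $p \neq 2$ this is optimal. If $p>2$, the same bound holds for every subspace of $L^p[0,1]$ that does not contain $\ell^2$. So for $p>2$ a single isomorphic condition separates a bound of two jumps from universality. Finally, computing an isometry between copies of a subspace of $\ell^1$ can be as hard as finding a path through any given ill-founded computable tree.

These results settle several problems about computable categoricity. Franklin and McNicholl \cite[Section 5]{FM} left open whether lowness for isometry of Banach spaces implies lowness for isomorphism, and they identified the obstacle as the lack of an effective way to represent graphs by Banach spaces. We show that the implication holds. Brown and McNicholl \cite[Section 7]{BM} realized $\mathbf{0}''$ as the degree of categoricity of a Banach space, asked about the other hyperarithmetical degrees, and asked whether a Banach space can fail to have a degree of categoricity. We show that it can, and that $\mathbf{0}^{(\alpha)}$ is realized for every computable ordinal $\alpha$. We also obtain Banach spaces of each finite computable dimension, and we show that the computably categorical Banach spaces have a $\Pi^1_1$-complete index set.

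Section \ref{sec:background} gives the background and states the main theorems, and Section \ref{sec:overview} introduces the constructions. The geometry is done in Section \ref{sec:classical} and the algorithms in Section \ref{sec:computable}. Section \ref{sec:additional} derives the consequences just listed, and Section \ref{sec:conclusion} closes with some questions.

\section{Background and preliminaries}\label{sec:background}

\subsection{Background and preliminaries from functional analysis}

The scalar field is $\mathbb{R}$ or $\mathbb{C}$, and $p$ always denotes a real in $[1,\infty)$. Subspaces are closed. An \emph{isometry} is a surjective linear map that preserves the norm. We write $L^p$ for $L^p[0,1]$.

We will use Lamperti's test \cite{Lam}: if $p\neq2$, then $f,g\in\ell^p$ are disjointly supported if and only if $\norm{f+g}^p+\norm{f-g}^p=2\norm{f}^p+2\norm{g}^p$.

A linear projection $P$ on a Banach space is an \emph{$L^p$-projection} if
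\[
\norm{x}^p=\norm{Px}^p+\norm{x-Px}^p
\]
for all $x$. Its range is called a \emph{summand}. The next lemma is due to Behrends \cite{Beh}; we include a short proof.

\begin{lemma}\label{lm:commute}
If $p\neq2$, then any two $L^p$-projections on a Banach space commute.
\end{lemma}

\begin{proof}
Let $P,Q$ be $L^p$-projections, and let $x=Qx$. Put $a=Px$, $b=x-a$, and $\omega=\norm{(I-Q)a}^p$. Since $(I-Q)b=-(I-Q)a$, for real $t$ we have
\[
\norm{Qa+tQb}^p=\norm{a}^p+|t|^p\norm{b}^p-|1-t|^p\omega .
\]
The left side is convex in $t$. If $\omega>0$, the right side fails to be convex near $0$ when $p>2$, and near $1$ when $p<2$. So $\omega=0$, and $P$ maps the range of $Q$ into itself. The same applies to $I-Q$.
\end{proof}

It follows that the $L^p$-projections on a space form a Boolean algebra when $p\neq2$. The minimal nonzero summands will be called \emph{components}.

Fix a nonprincipal ultrafilter $\U$ on $\N$. The ultrapower $Y_\U$ of a Banach space $Y$ consists of the bounded sequences in $Y$, with the norm $\lim_\U\norm{y_n}$, modulo the sequences of norm zero. It contains $Y$ as the constant sequences.

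\begin{definition}
A separable Banach space $Y$ is \emph{$p$-split} if $Y$ is the range of an $L^p$-projection on $Y_\U$.
\end{definition}

For reflexive spaces this is a form of the property $(m_p)$ of Kalton and Werner \cite{KW}. Examples are given in Proposition \ref{prop:examples}.

\subsection{Background and preliminaries from computable analysis}

A \emph{presentation} of a Banach space is a sequence $F=(f_j)_{j\in\N}$ with dense linear span. Its \emph{rational vectors} are the linear combinations of the $f_j$ with coefficients in $\Q$, or in $\Q(i)$ in the complex case. For an oracle $X$, the presentation is \emph{$X$-computable} if $X$ computes the norm of a given rational vector to any given precision.

A sequence of vectors is \emph{$X$-computable with respect to $F$} if $X$ computes, from $n$ and $k$, a rational vector within $2^{-k}$ of its $n$th term. An isometry $T$ of $(Y,F)$ onto $(Y',F')$ is \emph{$X$-computable} if $(Tf_j)_j$ is $X$-computable with respect to $F'$. Between $X$-computable presentations, such isometries are closed under composition and inversion.

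The following variant of \cite[Proposition 2.2]{McN} requires only approximations from above.

\begin{proposition}\label{prop:search}
Let $F$ be an $X$-computable presentation of $Y$, and let $C\subseteq Y$ be closed and nonempty. Suppose $\mathcal{E}:Y\to[0,\infty)$ is continuous, vanishes on $C$, and satisfies $d(y,C)\leq\mathcal{E}(y)$ for all $y$. Suppose also that the relation $\mathcal{E}(y)<r$, for rational $y$ and $r$, is $X$-c.e. Then some dense sequence in $C$ is $X$-computable with respect to $F$.
\end{proposition}

\begin{proof}
Enumerate the pairs $(y_0,k)$ with $y_0$ rational and $\mathcal{E}(y_0)<2^{-k}$. Given $y_j$ with $\mathcal{E}(y_j)<2^{-k-j}$, search for a rational $y_{j+1}$ with $\norm{y_{j+1}-y_j}<2^{-k-j}$ and $\mathcal{E}(y_{j+1})<2^{-k-j-1}$. One exists, since $d(y_j,C)<2^{-k-j}$. The limit lies in $C$ and is within $2^{-k+1}$ of $y_0$. These limits are dense in $C$.
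\end{proof}

Countable structures have universe $\N$ and a computable relational language. Graphs are symmetric and irreflexive. For Banach spaces, `copy' will mean presentation and `isomorphism' will mean isometry. With this convention the usual invariants apply to both kinds of object. The \emph{degree spectrum} is the set of degrees that compute a copy. The \emph{categoricity spectrum} is the set of degrees that compute an isomorphism between any two computable copies; its least element, if there is one, is the \emph{degree of categoricity}. The \emph{computable dimension} is the number of computable copies up to computable isomorphism, and \emph{computably categorical} means of computable dimension $1$.

\begin{definition}\label{def:faithful}
Let $\Phi$ assign to each countable structure in some class a graph, or a Banach space with a presentation. We call $\Phi$ \emph{faithful} if the following hold for all $A,A'$ in the class and all oracles $X$.
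\begin{enumerate}
\item $\Phi(A)$ is computable from $A$, uniformly.
\item If $C$ is an $X$-computable copy of $\Phi(A)$, then $X$ computes a copy $A_1$ of $A$ and an isomorphism of $\Phi(A_1)$ onto $C$.
\item If $X$ computes $A$ and $A'$, then $X$ computes an isomorphism of $\Phi(A)$ onto $\Phi(A')$ if and only if it computes an isomorphism of $A$ onto $A'$.
\end{enumerate}
\end{definition}

Faithful transformations compose, and they preserve all the invariants above. The following is the universality of graphs; see \cite{HKSS} and \cite[Chapter VI]{Mon}.

\begin{theorem}\label{thm:graphs}
There is a faithful transformation of countable structures into graphs, uniform in the language.
\end{theorem}

We can now state the main theorems.

\begin{theorem}\label{thm:universal}
Let $p\neq2$ be computable, and let $\delta>0$. There is a faithful transformation $G\mapsto B(G)$ of graphs into Banach spaces so that each $B(G)$ is isometric to a subspace of $L^p$ and has Banach--Mazur distance less than $1+\delta$ from $\ell^2$.
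\end{theorem}

\begin{theorem}\label{thm:upper}
Let $p\neq2$, and let $Y$ be $p$-split. Then for every $X$, the oracle $X''$ computes an isometry between any two $X$-computable presentations of $Y$. In particular, this holds if $p>1$ and $Y$ is a subspace of $\ell^p$, and it holds if $p>2$ and $Y$ is a subspace of $L^p$ that contains no isomorphic copy of $\ell^2$.
\end{theorem}

Here neither $p$ nor the embedding of $Y$ is assumed to be computable.

\begin{theorem}\label{thm:lower}
Let $p>1$ be computable, $p\neq2$. There is a subspace of $\ell^p$ with two computable presentations so that every oracle that computes an isometry between them computes $\emptyset''$. Its degree of categoricity is therefore $\mathbf{0}''$.
\end{theorem}

\begin{theorem}\label{thm:ell1}
For every nonempty $\Pi^0_1$ class $\mathcal{R}\subseteq\N^\N$, there is a subspace of $\ell^1$ with two computable presentations so that an oracle computes an isometry between them if and only if it computes a member of $\mathcal{R}$.
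\end{theorem}

A few words on related work. Graphs, metric spaces, and groups have been coded into Banach spaces for the purposes of descriptive set theory by Louveau and Rosendal \cite{LR}, Melleray \cite{Mel}, and Ferenczi and Rosendal \cite{FR}. Those codings control the isometries or the isometric embeddings. Theorem \ref{thm:universal} requires in addition that the coded object be computable from an arbitrary presentation. This does not follow from control of the isometries: the basis of $\ell^p$ is canonical when $p \neq 2$, but it cannot be computed from every presentation \cite{McN}. Theorem \ref{thm:upper} may be compared with the theorem of Melnikov and Nies \cite{MN} that compact metric spaces are $\emptyset''$-categorical. For the current state of the effective theory of Lebesgue spaces, see Xie and Zhao \cite{XZ}.

\section{Overview}\label{sec:overview}

We begin with the construction behind Theorem \ref{thm:universal}. It is an average of Hilbert norms with random weights, and the graph is stored in the correlations of the weights.

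Fix $p\neq2$ and a rational $\eps\in(0,\frac12]$. Let $G$ be a graph, and let $\Lambda=\N\cup[\N]^2$ be the set of all vertices and all unordered pairs of distinct vertices. For a pair $e$, put $c_e=\frac13$ if $e$ is an edge of $G$, and $c_e=\frac14$ otherwise. Choose the following random variables, all independently:
\begin{itemize}
\item a fair sign $r_i\in\{-1,1\}$ for each $i\in\Lambda$;
\item for each pair $e=\{v,w\}$, an index $\kappa(e)$ that equals $v$, $w$, $e$ with probabilities $c_e$, $c_e$, $1-2c_e$.
\end{itemize}
Put $\kappa(v)=v$ for vertices, and let $s_i=r_{\kappa(i)}$. Each $s_i$ is a fair sign, and $\rho_{ij}:=\E s_is_j$ is the probability that $\kappa(i)=\kappa(j)$. So for $i\neq j$,
\begin{equation}\label{eq:rho}
\rho_{ij}=\begin{cases}
c_e & \text{if one of $i,j$ is a pair $e$ and the other is a vertex of $e$,}\\
c_ic_j & \text{if $i,j$ are pairs with a common vertex,}\\
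0 & \text{otherwise.}
\end{cases}
\end{equation}

Let $|x|$ denote the usual norm of $x \in \ell^2(\Lambda)$, and let $(\mathbf{e}_i)_{i\in\Lambda}$ be the usual basis. We define $B(G)$ to be $\ell^2(\Lambda)$ with the norm
\begin{equation}\label{eq:norm}
\norm{x}=\Bigl(\E\Bigl(\sum_{i\in\Lambda}(1+\eps s_i)|x_i|^2\Bigr)^{p/2}\Bigr)^{1/p},
\end{equation}
and we present it by $(\mathbf{e}_i)$. This is an $L^p$-average of norms, hence a norm, and
\begin{equation}\label{eq:equiv}
\sqrt{1-\eps}\,|x|\leq\norm{x}\leq\sqrt{1+\eps}\,|x|.
\end{equation}

Let $\sigma$ be the sign of $p-2$. Let $\theta=\norm{\mathbf{e}_i}$, which depends only on $p$ and $\eps$. Define
\begin{align*}
\Gamma(x;y_1,\ldots,y_n)&=\operatorname*{Ave}_{\pm}\norm{x\pm y_1\pm\cdots\pm y_n}^2-\theta^{-2}\sum_{j=1}^n\norm{y_j}^2,\\
\Delta(x)&=\sigma\bigl(|x|^2-\theta^{-2}\norm{x}^2\bigr),
\end{align*}
where the average is over all $2^n$ choices of signs.

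\begin{theorem}\label{thm:geometry}
We have $\theta\neq1$, and there is a constant $c=c(p,\eps)>0$ so that the following hold in every $B(G)$.
\begin{enumerate}
\item $\Delta(x)\geq c\,(|x|^2-\max_i|x_i|^2)$ for all $x$, and $\Delta(\mathbf{e}_i)=0$.
\item $\sigma|x|^2=\inf\sigma\Gamma(x;y_1,\ldots,y_n)$, the infimum being over all $n$ and all $y_1,\ldots,y_n\in B(G)$.
\item If $i\neq j$ and $\lambda,\lambda'$ are unimodular, then
\[
\norm{\lambda\mathbf{e}_i+\lambda'\mathbf{e}_j}^p=2^{p/2-1}\bigl((1+\rho_{ij})\theta^p+1-\rho_{ij}\bigr).
\]
\end{enumerate}
\end{theorem}

By (1), small values of $\Delta$ certify that a vector is near a multiple of a basis vector. By (2), any presentation approximates $\Delta$ from above, which is the direction needed to find such certificates. By (3), the graph can then be read off. The use of random signs to recover a Hilbert norm is in the spirit of Kwapie\'n's theorem \cite{Kwa}.

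We turn to Theorem \ref{thm:upper}. For tuples $\bar a,\bar b\in Y^m$, put
\[
D(\bar a,\bar b)=\inf_T\max_i\norm{Ta_i-b_i},
\]
where $T$ ranges over the isometries of $Y$ onto itself. On its face, $D(\bar a,\bar b)<r$ is a $\Sigma^1_1$ condition. The following theorem allows us to replace it, up to a factor of $2$, by a $\Pi^0_2$ condition.

\begin{theorem}\label{thm:extension}
Let $p\neq2$, and let $Y$ be $p$-split. Let $A,B$ be subspaces of $Y_\U$ that include $Y$, and let $\Theta$ be an isometry of $A$ onto $B$. If $\bar a,\bar b\in Y^m$ and $\norm{\Theta a_i-b_i}\leq r$ for all $i$, then $D(\bar a,\bar b)\leq2r$.
\end{theorem}

A back-and-forth construction then yields Theorem \ref{thm:upper}. Theorems \ref{thm:lower} and \ref{thm:ell1} are proved by explicit examples.

\section{Classical world}\label{sec:classical}

\subsection{The spaces $B(G)$}

\begin{proposition}\label{prop:embed}
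$B(G)$ is isometric to a subspace of $L^p$.
\end{proposition}

\begin{proof}
Let $g$ and $g_i$, $i \in \Lambda$, be independent standard Gaussian variables, real or complex according to the scalar field, and independent of the $s_i$. Let $x$ be finitely supported. Conditionally on the $s_i$, the variable $\sum_ix_i(1+\eps s_i)^{1/2}g_i$ is distributed as $(\sum_i(1+\eps s_i)|x_i|^2)^{1/2}g$. So its $L^p$ norm is $\norm{g}_p\norm{x}$. Only countably many random variables are involved, so they can all be realized on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
For $|t|\leq1$, let
\[
\varphi(t)=\tfrac12\bigl((1+\eps t)^{p/2}+(1-\eps t)^{p/2}\bigr).
\]
Then $\varphi$ is even, $\varphi(0)=1$, and $\varphi(1)=\theta^p$. There are constants $m,M>0$ so that $2m\leq\sigma\varphi''\leq2M$ on $[-1,1]$. Hence
\begin{equation}\label{eq:phi}
0\leq\sigma(\varphi(t)-1)\leq Mt^2
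\quad\text{and}\quad
\sigma(\theta^p-\varphi(t))\geq m(1-t^2).
\end{equation}
The last inequality holds because $\sigma\varphi(t)-mt^2$ is even and convex, and so is largest at $t=\pm1$. Taking $t=0$ shows that $\theta\neq1$.

Suppose $|x|=1$. Put $\mu_i=|x_i|^2$ and $S=\sum_i\mu_is_i$. Changing the sign of every $r_i$ shows that $S$ is symmetrically distributed. Therefore
\begin{equation}\label{eq:S}
\norm{x}^p=\E\varphi(S).
\end{equation}
By (\ref{eq:equiv}), the numbers $1$, $\theta$, and $\norm{x}$ lie in an interval on which $t^2$ and $t^p$ are increasing Lipschitz functions of each other. We use this below to pass between squares and $p$th powers.

(1): By (\ref{eq:rho}), $\rho_{ij}\leq\frac13$ when $i\neq j$. So
\[
1-\E S^2\geq\tfrac23\Bigl(1-\sum_i\mu_i^2\Bigr)\geq\tfrac23\bigl(1-\max_i\mu_i\bigr).
\]
By (\ref{eq:phi}) and (\ref{eq:S}), $\sigma(\theta^p-\norm{x}^p)\geq m(1-\E S^2)$. This gives the inequality in (1) when $|x|=1$, and it holds in general by homogeneity. Clearly $\Delta(\mathbf{e}_i)=0$.

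(2): In the same way, the first part of (\ref{eq:phi}) gives a constant $C$ so that for all $z\neq0$,
\begin{equation}\label{eq:spread}
0\leq\sigma(\norm{z}^2-|z|^2)\leq C|z|^{-2}\,\E\Bigl(\sum_i|z_i|^2s_i\Bigr)^2.
\end{equation}
The left inequality and the parallelogram law yield
\[
\sigma\Gamma(x;y_1,\ldots,y_n)\geq\sigma|x|^2+\sum_j\Delta(y_j)\geq\sigma|x|^2.
\]

For the reverse inequality, take distinct vertices $v_1,\ldots,v_n$, and let $y_j=n^{-1/4}\mathbf{e}_{v_j}$. Then $\theta^{-2}\sum_j\norm{y_j}^2=\sqrt n$. Assume first that $x$ vanishes at each $v_j$. For $z=x\pm y_1\pm\cdots\pm y_n$ we have $|z|^2=|x|^2+\sqrt n$ and
\[
\sum_i|z_i|^2s_i=\sum_i|x_i|^2s_i+n^{-1/2}\sum_jr_{v_j}.
\]
The $L^2$ norm of this variable is at most $|x|^2+1$. So by (\ref{eq:spread}),
\[
\bigl|\Gamma(x;y_1,\ldots,y_n)-|x|^2\bigr|\leq C(|x|^2+1)^2n^{-1/2}.
\]
For arbitrary $x$, fix $n$ and let the $v_j$ tend to infinity. Then $x_{v_j}\to0$, so deleting these $n$ coordinates of $x$ changes $\Gamma$ and $|x|^2$ by amounts that tend to $0$. Now let $n\to\infty$.

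(3): Apply (\ref{eq:S}) to $x=2^{-1/2}(\lambda\mathbf{e}_i+\lambda'\mathbf{e}_j)$. Here $|S|=1$ with probability $(1+\rho_{ij})/2$, and $S=0$ otherwise.
\end{proof}

Call distinct $i,j\in\Lambda$ \emph{incident} if $\rho_{ij}\geq\frac14$. By (\ref{eq:rho}), this happens exactly when one of them is a vertex of the other. So $G$ is recovered from $\rho$ by the following rules.
\begin{enumerate}
\item[(R1)] The vertices are the indices that are incident to at least three others. The pairs are the indices that are incident to a vertex.
\item[(R2)] Distinct vertices $v,w$ are adjacent if and only if $\rho_{ve}=\frac13$, where $e$ is the unique index incident to both.
\end{enumerate}

\begin{proposition}\label{prop:isometries}
The isometries of $B(G)$ onto $B(G')$ are exactly the maps given by $\mathbf{e}_i\mapsto\lambda_i\mathbf{e}_{\pi(i)}$, where each $\lambda_i$ is unimodular and $\pi$ is the permutation of $\Lambda$ induced by an isomorphism of $G$ onto $G'$.
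\end{proposition}

\begin{proof}
Such maps are isometries, since (\ref{eq:norm}) depends only on the numbers $|x_i|$ and the joint distribution of the $s_i$. Conversely, an isometry $T$ preserves $\Gamma$. By Theorem \ref{thm:geometry}(2) it preserves $\Delta$. By part (1), the zeros of $\Delta$ are the multiples of the basis vectors. So $T\mathbf{e}_i=\lambda_i\mathbf{e}_{\pi(i)}$ for some permutation $\pi$ and some unimodular $\lambda_i$. By part (3), $\pi$ preserves $\rho$. Now apply (R1) and (R2).
\end{proof}

\subsection{Split spaces}

\begin{proposition}\label{prop:examples}
The following spaces are $p$-split.
\begin{enumerate}
\item For $p>1$, the subspaces of $\ell^p$-sums of sequences of finite-dimensional spaces.
\item The separable subspaces $Y$ of $L^p(\mu)$, with $\mu$ $\sigma$-finite, in which every bounded sequence has a subsequence that converges almost everywhere to an element of $Y$.
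\item For $p>2$, the subspaces of $L^p$ that contain no isomorphic copy of $\ell^2$.
\end{enumerate}
\end{proposition}

Item (2) covers the weak$^*$ closed subspaces of $\ell^1$ and, by Montel's theorem, the Bergman spaces. For the relation of (3) to property $(m_p)$, see \cite{KW}.

\begin{proof}
(1): The subspace $Y$ is reflexive, so we may let $P$ send a bounded sequence to its weak limit along $\U$. Suppose $(x_n)$ is bounded and weakly null along $\U$. Then each of its coordinates tends to $0$ in norm along $\U$. Hence
\[
\lim_\U\norm{y+x_n}^p=\norm{y}^p+\lim_\U\norm{x_n}^p
\]
for every finitely supported $y$ in the ambient sum, and so for every $y$. Thus $P$ is an $L^p$-projection onto $Y$.

(2): Give $Y$ the topology of convergence in measure for a probability measure equivalent to $\mu$. This topology is metrizable, and closed balls are compact by the hypothesis and Fatou's lemma. Let $P$ send a bounded sequence $(y_n)$ to its limit $y$ along $\U$. Choose a subsequence along which $y_n\to y$ almost everywhere and along which $\norm{y_n}$ and $\norm{y_n-y}$ converge to their $\U$-limits. The Brezis--Lieb lemma \cite{BL} states that $\norm{y_n}^p-\norm{y_n-y}^p\to\norm{y}^p$ for any bounded sequence that converges to $y$ almost everywhere. So $P$ is an $L^p$-projection onto $Y$.

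(3): By Kadec and Pe\l czy\'nski \cite{KP}, a weakly null sequence in $L^p$, $p>2$, that does not tend to $0$ in measure has a subsequence equivalent to the basis of $\ell^2$. So weakly convergent sequences in $Y$ converge in measure. Since $Y$ is reflexive, (2) applies.
\end{proof}

For the rest of this subsection, $p\neq2$, $Y$ is $p$-split, and $P$ is the $L^p$-projection of $Y_\U$ onto $Y$.

\begin{lemma}\label{lm:atomic}
Every summand of $Y$, including $Y$ itself, is the $\ell^p$-sum of the components of $Y$ that it includes.
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the Boolean algebra of $L^p$-projections on $Y$. Take $(y_j)$ dense in the unit ball, and put $\nu(Q)=\sum_j2^{-j}\norm{Qy_j}^p$. This is a strictly positive, finitely additive measure on $\mathcal{P}$. The metric
\[
\nu(Q\triangle Q')=\sum_j2^{-j}\norm{Qy_j-Q'y_j}^p
\]
induces the strong operator topology on $\mathcal{P}$.

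We claim that $\mathcal{P}$ is compact. A sequence $(Q_n)$ in $\mathcal{P}$ acts termwise as an $L^p$-projection on $Y_\U$. By Lemma \ref{lm:commute}, this projection commutes with $P$, so it maps $Y$ into $Y$. This means that $\lim_\U Q_ny$ exists in norm for each $y\in Y$. The limit operator belongs to $\mathcal{P}$ and is a cluster point of $(Q_n)$. This proves the claim.

In particular, monotone sequences in $\mathcal{P}$ converge, so $(\mathcal{P},\nu)$ is a measure algebra. A nonzero atomless part would contain infinitely many independent elements of half its measure. These would be at equal positive distances from each other, contrary to compactness. So $\mathcal{P}$ is purely atomic, and each $Q\in\mathcal{P}$ is the strong sum of the atoms below it.
\end{proof}

\begin{lemma}\label{lm:extend}
Let $\Theta$ be an isometry of a summand $Y_0$ of $Y$ onto a summand $Y_1$ of $Y$. For every finite $F\subseteq Y_0$ and every $\eta>0$, there is an isometry $T$ of $Y$ onto itself so that $\norm{Ty-\Theta y}<\eta$ for all $y\in F$.
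\end{lemma}

\begin{proof}
The summands of $Y_0$ are the summands of $Y$ that it includes, and likewise for $Y_1$. So $\Theta$ maps the components of $Y$ in $Y_0$ onto components of $Y$. By Lemma \ref{lm:atomic}, there is a finite set $\mathcal{H}$ of components in $Y_0$ whose sum is within $\eta/2$ of each point of $F$.

The map $H\mapsto\Theta H$ is injective on $\mathcal{H}$ and preserves isometry types. By counting within each type, it extends to a type-preserving permutation of the finite set $\mathcal{H}\cup\Theta\mathcal{H}$. Define $T$ to be $\Theta$ on the members of $\mathcal{H}$, an isometry that realizes the permutation on each other member of this finite set, and the identity on all remaining components. By Lemma \ref{lm:atomic}, this defines an isometry of $Y$, and it is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Since $A$ and $B$ include $Y$, the map $P$ restricts to an $L^p$-projection on each of them. So $Q=\Theta^{-1}P\Theta$ is an $L^p$-projection on $A$, with range $\Theta^{-1}Y$. By Lemma \ref{lm:commute}, it commutes with $P|_A$. Hence $Q$ restricts to an $L^p$-projection on $Y$ whose range is $Y_0=Y\cap\Theta^{-1}Y$. By symmetry, $\Theta Y_0=\Theta Y\cap Y$ is also a summand of $Y$.

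Since $Pb_i=b_i$, we have
\begin{align*}
\norm{a_i-Qa_i}&=\norm{(I-P)(\Theta a_i-b_i)}\leq r,\\
\norm{\Theta Qa_i-b_i}&=\norm{P(\Theta a_i-b_i)}\leq r.
\end{align*}
Given $\eta>0$, Lemma \ref{lm:extend} provides an isometry $T$ of $Y$ with $\norm{TQa_i-\Theta Qa_i}<\eta$ for all $i$. Then $\norm{Ta_i-b_i}<2r+\eta$.
\end{proof}

\subsection{Some subspaces of $\ell^1$}

Let $G$ be a graph with edge set $E$ in which every vertex has degree at least $2$. For each edge $e=\{v,w\}$, let $y_e\in\ell^1(E\cup\N)$ be the characteristic function of the triple $\{e,v,w\}$. Let $Y(G)$ be the subspace generated by the $y_e$. It consists of the $y\in\ell^1(E\cup\N)$ so that $y(v)=\sum_{e\ni v}y(e)$ for each vertex $v$.

\begin{proposition}\label{prop:ell1}
If $T$ is an isometry of $Y(G)$ onto $Y(G')$, then there is an isomorphism $\pi$ of $G$ onto $G'$ so that $Ty_e$ is a nonzero multiple of $y_{\pi(e)}$ for each edge $e$.
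\end{proposition}

\begin{proof}
For $j\in E\cup\N$, let $Z_j=\{y\in Y(G):y(j)=0\}$. By the assumption on degrees, these are pairwise distinct hyperplanes of $Y(G)$. The one-sided derivatives of $t\mapsto\norm{y+th}$ at $0$ differ by $2\sum_{y(j)=0}|h(j)|$. So $\bigcup_jZ_j$ is the set of points at which the norm of $Y(G)$ is not differentiable in some direction. Hence $T$ maps this union onto the corresponding union for $G'$. By the Baire category theorem, $T$ maps each $Z_j$ into one of the hyperplanes for $G'$, and so onto it. The same holds for $T^{-1}$. We obtain a bijection $\pi$ between the coordinate sets so that $\supp(Ty)=\pi[\supp(y)]$ for all $y$.

We claim that the vectors of $Y(G)$ whose support has size $3$ are the nonzero multiples of the $y_e$. If $y$ is nonzero on exactly two edges, then it is nonzero on at least two vertices. Suppose it is nonzero on exactly three edges. Either some vertex lies on just one of them, or they form a triangle, in which case the three vertex sums cannot all vanish. So $y$ is nonzero on some vertex. Thus the support has size at least $4$ whenever it contains two or more edges, and the claim follows.

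So $\pi$ maps the triples $\{e,v,w\}$ of $G$ onto those of $G'$. The edges are the coordinates that lie in only one triple. Hence $\pi$ is induced by a graph isomorphism.
\end{proof}

\section{Computable world}\label{sec:computable}

\subsection{Proof of Theorem \ref{thm:universal}}

Choose $\eps$ so that $(1+\eps)/(1-\eps)<(1+\delta)^2$. The geometric assertions follow from (\ref{eq:equiv}) and Proposition \ref{prop:embed}. We verify the three clauses of Definition \ref{def:faithful}.

(1): The joint distribution of finitely many $s_i$ has rational probabilities that are computable from a finite part of $G$. Since $p$ is computable, $G$ computes the norm (\ref{eq:norm}) of each rational vector.

(2): Let $F$ be an $X$-computable presentation of $B(G)$. Put
\[
\mathcal{A}=\{\lambda\mathbf{e}_i: i\in\Lambda,\ |\lambda|=1\}.
\]
This set is closed. By Theorem \ref{thm:geometry}(1) and (\ref{eq:equiv}), each $x$ is within a constant multiple of $\Delta(x)^{1/2}$ of some vector $x'=x_i\mathbf{e}_i$. The distance from $x'$ to $\mathcal{A}$ is at most $\bigl|\norm{x'}-\theta\bigr|$. So for a large enough integer $K$, the continuous function
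\[
\mathcal{E}(x)=K\bigl(\Delta(x)^{1/2}+\bigl|\norm{x}-\theta\bigr|\bigr)
\]
vanishes on $\mathcal{A}$ and satisfies $d(x,\mathcal{A})\leq\mathcal{E}(x)$.

By continuity, the infimum in Theorem \ref{thm:geometry}(2) may be taken over rational vectors of $F$. Also, $\theta$ is computable. So $X$ approximates $\Delta(x)$, and hence $\mathcal{E}(x)$, from above for each rational vector $x$. By Proposition \ref{prop:search}, $X$ computes a dense sequence in $\mathcal{A}$.

For $a,b\in\mathcal{A}$, the number $\min_{|\lambda|=1}\norm{a-\lambda b}$ is $0$ if $a,b$ are multiples of the same basis vector, and by (\ref{eq:equiv}) it is at least $1$ otherwise. So the dense sequence contains a multiple of every basis vector, and $X$ can remove the repetitions. We obtain an $X$-computable sequence $a_k=\lambda_k\mathbf{e}_{i(k)}$, where $k\mapsto i(k)$ is a bijection of $\N$ onto $\Lambda$.

By Theorem \ref{thm:geometry}(3), $X$ computes $\rho_{i(k)i(l)}$ from $\norm{a_k+a_l}$ when $k \neq l$. It does so exactly, since only finitely many values are possible. Both conditions in (R1) are existential, so $X$ decides whether $i(k)$ is a vertex or a pair. Let $k_0<k_1<\cdots$ be the $k$ for which $i(k)$ is a vertex. Let $G_1$ be the graph for which $\pi(n)=i(k_n)$ is an isomorphism of $G_1$ onto $G$. By (R2), $G_1$ is $X$-computable.

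Extend $\pi$ to $\Lambda$. Using incidence, $X$ computes from $j\in\Lambda$ the number $k(j)$ so that $i(k(j))=\pi(j)$. By Proposition \ref{prop:isometries}, the map $\mathbf{e}_j\mapsto a_{k(j)}$ defines an isometry of $B(G_1)$ onto $(B(G),F)$, and this isometry is $X$-computable.

(3): An isomorphism $\pi$ of $G$ onto $G'$ computes the isometry $\mathbf{e}_i\mapsto\mathbf{e}_{\pi(i)}$. Conversely, let $T$ be an $X$-computable isometry of $B(G)$ onto $B(G')$, and let $\pi$ be as in Proposition \ref{prop:isometries}. By (\ref{eq:equiv}), $X$ computes the coordinates of $T\mathbf{e}_i$. So it finds $\pi(i)$ as the only nonzero coordinate. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

The last sentence of the theorem follows from the rest by Proposition \ref{prop:examples}. Let $F=(u_j)$ and $F'=(v_j)$ be $X$-computable presentations of the $p$-split space $Y$. For a finitely supported sequence $c$ of rational scalars, write $u(c)=\sum_jc_ju_j$, and use the same notation for other sequences of vectors. Effectively list all pairs of such sequences as $(c^k,d^k)$, $k\in\N$, so that $c^k$ and $d^k$ are supported in $\{0,\ldots,k\}$.

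An \emph{$n$-approximation} consists of rational vectors $u_0',\ldots,u_n'$ of $F'$ and rational vectors $v_0',\ldots,v_n'$ of $F$ so that
\[
\Bigl|\,\norm{u(c^k)+v'(d^k)}-\norm{u'(c^k)+v(d^k)}\,\Bigr|<2^{-n}
\quad\text{for all }k\leq n.
\]
The first norm is that of a rational vector of $F$, and the second is that of a rational vector of $F'$. So the set of $n$-approximations is $X$-c.e., uniformly in $n$.

Let $\bar a=(u(\gamma^1),\ldots,u(\gamma^m))$ be a tuple of rational vectors of $F$. Let $\bar b$ be an $m$-tuple of rational vectors of $F'$, and let $r>0$ be rational. Call $(\bar a,\bar b)$ \emph{$r$-matched} if, for every $n$ that bounds the supports of the $\gamma^i$, there is an $n$-approximation with $\norm{u'(\gamma^i)-b_i}<r$ for all $i$. This condition is $\Pi^0_2$ relative to $X$, so $X''$ decides it.

\begin{lemma}\label{lm:matched}
If $D(\bar a,\bar b)<r$, then $(\bar a,\bar b)$ is $r$-matched. If $(\bar a,\bar b)$ is $r$-matched, then $D(\bar a,\bar b)\leq2r$.
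\end{lemma}

\begin{proof}
For the first assertion, let $T$ witness that $D(\bar a,\bar b)<r$. Given $n$, take $u_j'$ sufficiently close to $Tu_j$ and $v_j'$ sufficiently close to $T^{-1}v_j$.

For the second, choose a witnessing $n$-approximation for each large $n$. For fixed $j$, the vectors chosen as $u_j'$ form a bounded sequence, since their norms tend to $\norm{u_j}$. So they define an element $\tilde u_j$ of $Y_\U$. Define $\tilde v_j$ in the same way. Then
\[
\norm{u(c)+\tilde v(d)}=\norm{\tilde u(c)+v(d)}
\]
for all $c$ and $d$. Let $A$ be the subspace generated by the $u_j$ and $\tilde v_j$, and let $B$ be the subspace generated by the $\tilde u_j$ and $v_j$. There is then an isometry $\Theta$ of $A$ onto $B$ with $\Theta u_j=\tilde u_j$ and $\Theta\tilde v_j=v_j$. Both $A$ and $B$ include $Y$, and $\norm{\Theta a_i-b_i}\leq r$. Apply Theorem \ref{thm:extension}.
\end{proof}

At each stage $s\geq0$, we use $X''$ to search for rational tuples $\bar a^s=(a^s_i)_{i\leq2s+1}$ of $F$ and $\bar b^s=(b^s_i)_{i\leq2s+1}$ of $F'$ with the following properties.
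\begin{enumerate}
\item[(a)] $a^s_{2j}=u_j$ and $b^s_{2j+1}=v_j$ for $j\leq s$.
\item[(b)] $(\bar a^s,\bar b^s)$ is $2^{-s-2}$-matched.
\item[(c)] $\norm{a^s_i-a^{s-1}_i}<2^{-s+1}$ and $\norm{b^s_i-b^{s-1}_i}<2^{-s+1}$ for $i<2s$.
\end{enumerate}
The search succeeds. If $s>0$, then (b) at the previous stage and Lemma \ref{lm:matched} give an isometry $T$ with $\norm{Ta_i^{s-1}-b_i^{s-1}}<2^{-s+1}$ for all $i<2s$. If $s=0$, let $T$ be the identity. Take $b^s_{2j}$ close enough to $Tu_j$ and $a^s_{2j+1}$ close enough to $T^{-1}v_j$. Then (c) holds, and (b) holds by Lemma \ref{lm:matched}.

By (c), the limits $a_i=\lim_sa_i^s$ and $b_i=\lim_sb_i^s$ exist and form $X''$-computable sequences. By (b) and Lemma \ref{lm:matched}, $D((a_i)_{i<m},(b_i)_{i<m})=0$ for each $m$. So corresponding linear combinations of the $a_i$ and the $b_i$ have equal norms. By (a), both sequences generate $Y$. Hence $a_i\mapsto b_i$ extends to an isometry of $Y$ onto itself. It sends $u_j$ to $b_{2j}$, so it is an $X''$-computable isometry of $(Y,F)$ onto $(Y,F')$. \qed

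\subsection{Proof of Theorem \ref{thm:lower}}

The example imitates an equivalence structure with classes of all sizes; compare \cite{CCHM}. Let $(\mathbf{e}_i)$ now be the basis of $\ell^p$. For $k\in\{1,2,\ldots,\infty\}$, let
\[
H_k=\Bigl\{x\in\ell^p:\sum_i2^{-i}x_i=0\text{ and }x_i=0\text{ for all }i>k\Bigr\}.
\]
This space has dimension $k$ and is generated by the vectors $h_i=\mathbf{e}_i-2\mathbf{e}_{i+1}$ with $i<k$.

We claim that $H_k$ has no nontrivial summand. Suppose $H_k=H'\oplus_pH''$, with both summands nonzero. By Lamperti's test, each vector of $H'$ is supported disjointly from each vector of $H''$. So the projection onto $H'$ is multiplication by the characteristic function of the union of the supports of the vectors in $H'$. Take $i$ in the support of a vector of $H'$ and $j$ in the support of a vector of $H''$. Then $2^i\mathbf{e}_i-2^j\mathbf{e}_j$ belongs to $H_k$, but its projection $2^i\mathbf{e}_i$ does not. This proves the claim.

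Let $k_0:\N\to\{1,2,\ldots,\infty\}$ be computable and take each value infinitely often. Put $k_1(2m)=k_0(m)$ and $k_1(2m+1)=1+\#W_m$, where $W_m$ is the $m$th c.e.\ set. For $t\in\{0,1\}$, let $Y_t\subseteq\ell^p(\N\times\N)$ be the $\ell^p$-sum of the spaces $H_{k_t(m)}$, with $H_{k_t(m)}$ placed in column $m$. The set of pairs $(m,i)$ with $i<k_t(m)$ is c.e. So listing the corresponding copies of the $h_i$ gives a computable presentation of $Y_t$. The spaces $Y_0$ and $Y_1$ are isometric, and by the claim their components are their columns.

Suppose $X$ computes an isometry $T$ of $Y_1$ onto $Y_0$. Given $m$, apply $T$ to the copy of $h_0$ in column $2m+1$, and use $X$ to find a nonzero coordinate of the result. Let $m'$ be the column of this coordinate. Since $T$ maps components onto components, $k_0(m')=1+\#W_m$. So $X$ decides whether $W_m$ is infinite, and therefore $X$ computes $\emptyset''$. The last assertion of the theorem now follows from Theorem \ref{thm:upper}. \qed

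\subsection{Proof of Theorem \ref{thm:ell1}}

The coding of trees in the next lemma goes back to Morozov \cite{Mor}.

\begin{lemma}\label{lm:tree}
For every nonempty $\Pi^0_1$ class $\mathcal{R}\subseteq\N^\N$, there are computable graphs $G_0,G_1$, with all degrees at least $2$, so that an oracle computes an isomorphism of $G_0$ onto $G_1$ if and only if it computes a member of $\mathcal{R}$.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ be the set of paths through a computable tree. Let $V_n$ be the vector space over the two-element field whose basis is level $n$ of the tree. Thus $V_0=\{0,1\}$, where $1$ is the root. Let $\partial:V_{n+1}\to V_n$ be the linear map that sends each node to its parent. For $t\in V_0$, let $A_t$ be the structure on the disjoint union of the $V_n$ with the following relations: each set $V_n$, the graph of $\partial$, the graph of translation by each node, and the set $\{t\}$.

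An isomorphism of $A_0$ onto $A_1$ commutes with the translations. So the isomorphisms are exactly the maps that translate each $V_n$ by some $w_n\in V_n$, where $w_0=1$ and $\partial w_{n+1}=w_n$. A path provides such a sequence. Conversely, each node that occurs in $w_n$ has an odd number of children that occur in $w_{n+1}$. So such a sequence computes a path.

Now turn $A_0$ and $A_1$ into graphs by Theorem \ref{thm:graphs}, and attach two new triangles at each vertex. The new vertices have degree $2$ and the old ones have degree at least $4$. So isomorphisms of the enlarged graphs restrict to the old graphs, and isomorphisms of the old graphs extend computably.
\end{proof}

Present $Y(G_0)$ and $Y(G_1)$ by the vectors $y_e$. These presentations are computable, and an isomorphism of the graphs computes an isometry. Conversely, suppose $X$ computes an isometry $T$, and let $\pi$ be as in Proposition \ref{prop:ell1}. Then $X$ finds $\pi(e)$ as the only edge at which $Ty_e$ is nonzero. For a vertex $v$, it finds $\pi(v)$ as the common vertex of the images of two edges at $v$. Theorem \ref{thm:ell1} now follows from Lemma \ref{lm:tree}. \qed

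\section{Additional results}\label{sec:additional}

\begin{corollary}\label{cor:examples}
Let $p\neq2$ be computable, and let $\delta>0$. Among the subspaces of $L^p$ at Banach--Mazur distance less than $1+\delta$ from $\ell^2$, there are
\begin{enumerate}
\item a space of computable dimension $n$, for each $n\in\{1,2,\ldots,\omega\}$;
\item a space with degree of categoricity $\mathbf{0}^{(\alpha)}$, for each computable ordinal $\alpha$;
\item a computably presentable space with no degree of categoricity;
\item a space whose degree spectrum consists of the nonzero degrees.
\end{enumerate}
\end{corollary}

\begin{proof}
Countable structures with these properties are constructed in \cite{Gon}, in \cite{FKM,CFS}, in \cite{Mil}, and in \cite{Sla,Weh}, respectively. Apply Theorems \ref{thm:graphs} and \ref{thm:universal}.
\end{proof}

\begin{corollary}
The set of indices of computably categorical Banach spaces is $\Pi^1_1$-complete. It remains so when restricted to the spaces $B(G)$.
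\end{corollary}

\begin{proof}
Being an index of a presentation is arithmetical, and so is being computably isometric. Being isometric is $\Sigma^1_1$. So the set is $\Pi^1_1$. By \cite{DKLLMT}, there is a uniformly computable sequence of structures whose computably categorical members are indexed by a $\Pi^1_1$-complete set. Theorems \ref{thm:graphs} and \ref{thm:universal} turn it into a uniformly computable sequence of spaces $B(G)$ with the same property.
\end{proof}

A degree is \emph{low for isomorphism} if any two computable structures that it can make isomorphic are computably isomorphic. Lowness for isometry of Banach spaces is defined in the same way. Part (1) of the next corollary answers the general question with which we began.

\begin{corollary}
\
\begin{enumerate}
\item A set of oracles is the set of those that compute an isometry between two given computable presentations of some Banach space if and only if it is the set of those that compute a member of some nonempty $\Pi^0_1$ class in $\N^\N$. All such sets occur for subspaces of $\ell^1$, and also for the spaces $B(G)$.
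\item A degree is low for isometry of Banach spaces if and only if it is low for isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
Franklin and McNicholl \cite[Sections 3 and 5]{FM} prove that each pair of computable presentations gives rise to such a $\Pi^0_1$ class, and that lowness for isomorphism implies lowness for isometry of Banach spaces. The rest of (1) follows from Theorem \ref{thm:ell1}, Lemma \ref{lm:tree}, and Theorem \ref{thm:universal}. The rest of (2) follows from Theorems \ref{thm:graphs} and \ref{thm:universal}.
\end{proof}

Some nonempty $\Pi^0_1$ class in $\N^\N$ has no hyperarithmetical member. So there are computable copies of a subspace of $\ell^1$ between which there is no hyperarithmetical isometry.

\begin{corollary}\label{cor:dichotomy}
Let $p>2$ be computable. Let $\mathcal{K}$ be a class of subspaces of $L^p$ that contains every subspace of $L^p$ that embeds isomorphically into one of its members. Then exactly one of the following holds.
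\begin{enumerate}
\item $\emptyset''$ computes an isometry between any two computable presentations of any member of $\mathcal{K}$.
\item There is a faithful transformation of countable structures into $\mathcal{K}$.
\end{enumerate}
The second alternative holds if and only if some member of $\mathcal{K}$ contains an isomorphic copy of $\ell^2$.
\end{corollary}

\begin{proof}
If no member contains $\ell^2$, then (1) holds by Theorem \ref{thm:upper}. Otherwise $\mathcal{K}$ contains every $B(G)$, and (2) holds by Theorems \ref{thm:graphs} and \ref{thm:universal}. The alternatives exclude each other, because some countable structure has degree of categoricity $\mathbf{0}'''$ \cite{FKM}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For computable $p$, the cost of computing isometries between computable copies of subspaces of $\ell^p$ is now known. It is nothing if $p=2$, it is $\emptyset''$ if $p>1$ and $p\neq2$, and it exceeds every hyperarithmetical oracle if $p=1$. For $p\neq2$, the subspaces of $L^p$ realize every degree spectrum, categoricity spectrum, and computable dimension of a countable structure, even arbitrarily near Hilbert space. For $p>2$, they do so only in the presence of $\ell^2$.

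Two questions remain. The transformation $G\mapsto Y(G)$ preserves the difficulty of isomorphisms between given copies, but we have not shown that it is faithful. Is there a faithful transformation of graphs into subspaces of $\ell^1$? And for $p>1$, can a subspace of $\ell^p$ have finite computable dimension greater than $1$?

\end{document}
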